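# Cut-free calculi and an optimal decision procedure for regular hybrid XPath with data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Areces, Cassano, Dutto and Fervari state soundness, completeness, invertibility and cut elimination for a sequent calculus for $\mathrm{HXPath_D}$. We obtain a finitary calculus with these properties for a much larger logic, with Kleene star, union, converse, loop tests and counting of data values. This logic lacks the finite model property, yet we prove it ExpTime-complete. We also give cut-free invertible calculi for all extensions by pure axioms and existential saturation rules. A change of rules is necessary even for $\mathrm{HXPath_D}$: we show that the source's cut-elimination theorem is false as printed.

## 1. Previous work and new results

### Previous work

The source [1] introduces a calculus $\mathbf G$ for $\mathrm{HXPath_D}$, whose paths are compositions of forward steps, jumps and tests. It leaves open the treatment of transitive closure and new data comparisons. It also asks whether cut elimination and invertibility can be retained under pure axioms and existential saturation rules.

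The strongest related results I know are the following. I cite from memory and could not search the literature.

* For star-free hybrid XPath there are complete Hilbert systems, including pure extensions [2]. There are also terminating tableaux, which give PSpace-completeness of the forward language and extend to further frame classes [3].
* On finite data trees, without nominals, downward regular XPath is ExpTime-complete [4]. Vertical XPath is decidable but not primitive recursive [5]. The fragment DataGL has a complete sequent calculus [6].
* Without data, converse PDL with nominals is in ExpTime [7].
* Converse PDL with intersection is decidable [8]. It can encode data *equality* tests as loops. This encoding does not cover inequality tests, which involve the complement of an equivalence relation.

I know of no earlier decision procedure or complete cut-free calculus for two-way regular paths with nominals and both data comparisons over arbitrary data graphs.

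### New results

Let $\mathsf{RX}$ be the extension of $\mathrm{HXPath_D}$ defined in Section 2. Call a class of models *definable* if it is defined by countably many sentences over $=,R_a,\approx_c$, in first-order logic extended with countable conjunctions and disjunctions.

**Main Theorem.**

1. $\mathsf{RX}$ has a sound and complete finitary sequent calculus without cut or weakening. All its rules are invertible, and cut and weakening are admissible.
2. Validity of $\mathsf{RX}$ sequents is ExpTime-complete.
3. For every definable class $K$, there is a sound and complete calculus $\mathbf G_K$ for $\mathsf{RX}$ over $K$, with invertible rules and syntactic cut elimination. Its frame rules act only on atoms. Rules may have countably many premisses, but proofs are finite when the definition of $K$ is first-order and the end-sequent is star-free.
4. Over a class defined by a single pure axiom, validity of $\mathsf{RX}$ is $\Pi^1_1$-hard. So the calculi in (3) cannot in general be replaced by effective finitary ones.

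Parts (1) and (2) are the principal advance. Part (3) answers the source's question about extensions.

Section 4 adapts Schütte's completeness method and the geometric rules of Negri and Dyckhoff [9, 10]. Section 5 uses mosaics, an idea due to Németi, and elimination in the style of Pratt [11]. Section 6 truncates an infinitary rule, as Jäger, Kretz and Studer do [12]. Their argument uses the finite model property, which we replace by a short-witness theorem.

## 2. The logic

The path and node expressions of $\mathsf{RX}$ are

$$\alpha,\beta::=a\mid i{:}\mid\varphi?\mid\alpha\beta\mid\alpha\cup\beta\mid\alpha^-\mid\alpha^*,$$

$$\varphi,\psi::=p\mid i\mid\bot\mid\varphi\to\psi\mid @_i\varphi\mid\langle\alpha\rangle\varphi\mid\langle\alpha=_c\beta\rangle\mid\langle\alpha\ne_c\beta\rangle\mid\mathsf{loop}(\alpha)\mid\mathsf{cnt}^m_c(\alpha).$$

The number $m\ge1$ is written in unary. We use the usual Boolean abbreviations, $[\alpha]\varphi=\neg\langle\alpha\rangle\neg\varphi$, and $\epsilon=\top?$.

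Models are those of [1]. A model has a nonempty, possibly infinite set $N$ of nodes, relations $R_a$, equivalence relations $\approx_c$, an assignment $g$ of nodes to nominals, and a valuation.

Paths denote binary relations:

$$[\![a]\!]=R_a,\qquad [\![i{:}]\!]=N\times\{g(i)\},\qquad [\![\varphi?]\!]=\{(x,x):x\Vdash\varphi\}.$$

The other path operations are composition, union, converse and reflexive transitive closure. Boolean and hybrid operators and diamonds have their usual meaning. At a node $x$:

* $\langle\alpha=_c\beta\rangle$ holds if $y\approx_c z$ for some $(x,y)\in[\![\alpha]\!]$ and $(x,z)\in[\![\beta]\!]$.
* $\langle\alpha\ne_c\beta\rangle$ holds if $y\not\approx_c z$ for some such $y,z$.
* $\mathsf{loop}(\alpha)$ holds if $(x,x)\in[\![\alpha]\!]$.
* $\mathsf{cnt}^m_c(\alpha)$ holds if the $\alpha$-successors of $x$ meet at least $m$ classes of $\approx_c$.

For any nominal $o$, the path $\mathsf u=(o{:})(o{:})^-$ denotes $N\times N$. So the universal modality is definable.

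The finite model property fails. The expression

$$[a^*]\bigl(\langle a\rangle\top\wedge\neg\langle\epsilon=_c aa^*\rangle\bigr)$$

holds on $\mathbb N$ with successor and equality, and it forces an infinite path of pairwise inequivalent nodes.

An *assertion* has one of the forms

$$@_i\varphi,\qquad \alpha(i,j),\qquad i\approx_cj,\qquad i\not\approx_cj.$$

The last three mean $@_i\langle\alpha\rangle j$, $\langle i{:}=_cj{:}\rangle$ and $\langle i{:}\ne_cj{:}\rangle$, respectively. We keep $\alpha(i,j)$ syntactically distinct from $@_i\langle\alpha\rangle j$.

A *sequent* $\Gamma\vdash\Delta$ is a pair of finite sets of assertions. A *countermodel* makes all of $\Gamma$ true and all of $\Delta$ false. A sequent is *valid* if it has no countermodel. Every sequent of [1] is a sequent in this sense, with the same meaning.

## 3. Why the original rules must change

The right comparison rule of $\mathbf G$ applies to $@_i\langle\alpha=_c\beta\rangle$ only when the antecedent already contains formulas $@_i\langle\alpha\rangle j$ and $@_i\langle\beta\rangle k$.

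**Proposition 1.** The sequent $\vdash @_i\langle\epsilon=_c\epsilon\rangle$ is provable in $\mathbf G$, but has no cut-free proof in $\mathbf G$.

*Proof.* It is derived in [1, §3.3], using an inverse rule that is implemented by cut.

Let $\mathcal C$ be the set of sequents whose antecedent contains only formulas of the forms $@_jk$ and $\langle j{:}=_d k{:}\rangle$, and whose consequent is a subset of $\{@_i\langle\epsilon=_c\epsilon\rangle\}$. No member of $\mathcal C$ is an axiom.

The right comparison rule has no conclusion in $\mathcal C$, since it requires $@_i\langle\epsilon\rangle j$, that is $@_i(\top\wedge j)$, in the antecedent. Apart from cut, the only rules with a conclusion in $\mathcal C$ are (@T), (@5), (Nom), (S$_3$), (EqT), (Eq5), (WL) and (WR). In each case the premiss is again in $\mathcal C$. So a cut-free derivation of our sequent never reaches an axiom. ∎

In the calculi below, the required path assertions become premisses to be proved.

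## 4. Calculi for definable classes

### 4.1 Rules

The *atoms* are $@_ip$, $@_ij$, $a(i,j)$ and $i\approx_cj$, together with auxiliary atoms $P_\theta(\bar\imath)$ introduced below. The axioms are the sequents $A,\Gamma\vdash\Delta,A$ with $A$ an atom.

**Implication and inequality.** We retain four rules of [1]:

$$\frac{\Gamma\vdash\Delta,@_i\varphi\qquad @_i\psi,\Gamma\vdash\Delta}{@_i(\varphi\to\psi),\Gamma\vdash\Delta}\qquad\frac{@_i\varphi,\Gamma\vdash\Delta,@_i\psi}{\Gamma\vdash\Delta,@_i(\varphi\to\psi)}$$

$$\frac{\Gamma\vdash\Delta,i\approx_cj}{i\not\approx_cj,\Gamma\vdash\Delta}\qquad\frac{i\approx_cj,\Gamma\vdash\Delta}{\Gamma\vdash\Delta,i\not\approx_cj}$$

**Other logical rules.** Every other non-atomic assertion $A$ has a list of *alternatives* $\Phi_t(\bar k)$, each a finite set of assertions. Here $\alpha^t$ is the $t$-fold composition of $\alpha$.

| $A$ | Parameters $\bar k$ | Alternatives |
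|---|---|---|
| $@_i\bot$ | | none |
| $@_i@_j\varphi$ | | $\{@_j\varphi\}$ |
| $@_i\langle\alpha\rangle\varphi$ | $k$ | $\{\alpha(i,k),@_k\varphi\}$ |
| $@_i\langle\alpha=_c\beta\rangle$ | $k_1,k_2$ | $\{\alpha(i,k_1),\beta(i,k_2),k_1\approx_ck_2\}$ |
| $@_i\langle\alpha\ne_c\beta\rangle$ | $k_1,k_2$ | $\{\alpha(i,k_1),\beta(i,k_2),k_1\not\approx_ck_2\}$ |
| $@_i\mathsf{loop}(\alpha)$ | | $\{\alpha(i,i)\}$ |
| $@_i\mathsf{cnt}^m_c(\alpha)$ | $k_1,\dots,k_m$ | $\{\alpha(i,k_r):r\le m\}\cup\{k_r\not\approx_ck_s:r<s\}$ |
| $(l{:})(i,j)$ | | $\{@_jl\}$ |
| $(\varphi?)(i,j)$ | | $\{@_ij,@_i\varphi\}$ |
| $(\alpha\beta)(i,j)$ | $k$ | $\{\alpha(i,k),\beta(k,j)\}$ |
| $(\alpha\cup\beta)(i,j)$ | | $\{\alpha(i,j)\}$; $\{\beta(i,j)\}$ |
| $\alpha^-(i,j)$ | | $\{\alpha(j,i)\}$ |
| $\alpha^*(i,j)$ | | $\Phi_0=\{@_ij\}$; $\Phi_t=\{\alpha^t(i,j)\}$ for $t\ge1$ |

Each row restates a semantic clause: $A$ holds exactly when, for some values of the parameters, all members of some alternative hold. The rules are

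$$\frac{\bigl\{\Phi_t(\bar k),\Gamma\vdash\Delta\bigr\}_{\text{all }t}}{A,\Gamma\vdash\Delta}\,(\mathrm L)\qquad\qquad\frac{\bigl\{\Gamma\vdash\Delta,A,B\bigr\}_{B\in\Phi_t(\bar k)}}{\Gamma\vdash\Delta,A}\,(\mathrm R).$$

In (L), the nominals $\bar k$ are *fresh*: distinct and absent from the conclusion. In (R), both $t$ and $\bar k$ are arbitrary.

**Atomic rules.** Write $\Theta\Rightarrow B_0\mid B_1\mid\cdots$ for the rule with conclusion $\Theta,\Gamma\vdash\Delta$ and premisses $B_t,\Theta,\Gamma\vdash\Delta$. We always include

$$\Rightarrow @_ii,\qquad @_ij,A\Rightarrow A',\qquad \Rightarrow i\approx_ci,\qquad i\approx_cj,\ i\approx_ck\Rightarrow j\approx_ck.$$

Here $A$ is an atom, and $A'$ results from replacing one occurrence of $i$ in $A$ by $j$.

Put the sentences defining $K$ in negation normal form. For each subformula $\theta$, introduce a predicate $P_\theta$ whose arguments are the finitely many free variables of $\theta$. Read $i=j$ as $@_ij$ and $R_a(i,j)$ as $a(i,j)$. Add the following *frame rules*, under all substitutions of nominals for free variables:

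* $\Rightarrow P_\theta$, for each defining sentence $\theta$.
* $P_\theta\Rightarrow\theta$, and the premiss-free rule $P_{\neg\theta},\theta\Rightarrow{}$, for atomic $\theta$.
* $P_{\bigwedge_t\theta_t}\Rightarrow P_{\theta_s}$, for each $s$.
* $P_{\bigvee_t\theta_t}\Rightarrow P_{\theta_0}\mid P_{\theta_1}\mid\cdots$.
* $P_{\forall y\theta}\Rightarrow P_\theta[k/y]$, for any $k$.
* $P_{\exists y\theta}\Rightarrow P_\theta[k/y]$, for fresh $k$.

This defines $\mathbf G_K$. Proofs are well-founded trees and have ordinal heights. For the class of all models there are no frame rules, and we write $\mathbf G_\omega$.

Since sequents consist of sets, a principal assertion may also belong to the context. Thus every rule instance has a *cumulative* version, in which every premiss contains the conclusion.

**Rank.** Define an ordinal $\rho$ on expressions by

$$\rho(p)=\rho(i)=\rho(a)=0,\qquad\rho(\bot)=\rho(i{:})=1,\qquad\rho(\alpha^*)=\rho(\alpha)+\omega.$$

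For any other expression, take the maximum over its immediate subexpressions and add $2$. The assertions $@_i\varphi$, $\alpha(i,j)$ and $i\not\approx_cj$ have *rank* $\rho(\varphi)$, $\rho(\alpha)$ and $1$, respectively. All atoms have rank $0$. In every logical rule, the components have smaller rank than the principal assertion.

### 4.2 Soundness and completeness

Call a model with interpretations of the $P_\theta$ *adequate* if the implications expressed by the frame rules hold for all nodes. Here $\mid$ is read as disjunction, and the fresh nominal is existentially quantified.

Every model in $K$ has an adequate expansion: interpret $P_\theta$ by $\theta$. Conversely, in an adequate model $P_\theta$ implies $\theta$, by induction on $\theta$, so the underlying model is in $K$. For sequents without auxiliary atoms, validity over $K$ therefore equals validity over adequate models.

**Lemma 2.** A sequent is provable in $\mathbf G_K$ if and only if it has no adequate countermodel.

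*Proof.* Axioms have no countermodel. An adequate countermodel to the conclusion of a rule becomes a countermodel to some premiss once the fresh nominals are assigned to suitable witnesses. Adequacy does not depend on the nominal assignment. Soundness follows by induction on proofs.

Conversely, let $S_0$ be unprovable. A *task* specifies a rule instance except for its context and fresh nominals. There are countably many tasks. List them so that each occurs infinitely often.

If task $n$ applies to $S_n$, take a cumulative instance with conclusion $S_n$, and let $S_{n+1}$ be an unprovable premiss. One exists because $S_n$ is unprovable. If the task does not apply, put $S_{n+1}=S_n$. Let $\Gamma_\infty$ and $\Delta_\infty$ be the unions of the antecedents and of the consequents. They share no atom, since no $S_n$ is an axiom.

Put $i\sim j$ when $@_ij\in\Gamma_\infty$. The reflexivity and replacement rules make $\sim$ an equivalence relation that respects membership of atoms in $\Gamma_\infty$. Take its classes as nodes, let $g(i)$ be the class of $i$, and make an atom true exactly when it lies in $\Gamma_\infty$.

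Every node is named, and every task that becomes applicable is eventually performed. Hence each $\approx_c$ is reflexive and Euclidean, so an equivalence relation, and the model is adequate.

We show by induction on rank that members of $\Gamma_\infty$ are true and members of $\Delta_\infty$ are false. This holds for atoms by construction. For implication and inequality it follows directly from their rules. Let $A$ be in the table.

* If $A\in\Gamma_\infty$, then some $\Phi_t(\bar k)\subseteq\Gamma_\infty$, so $A$ is true.
* If $A\in\Delta_\infty$, then every $\Phi_t(\bar k)$ meets $\Delta_\infty$. Since every node is named, $A$ is false.

Thus $S_0$ has an adequate countermodel. ∎

### 4.3 Cut elimination and invertibility

**Lemma 3.** Suppose $S$ has a proof of height at most $h$. Let $\sigma$ map nominals to nominals, and let $S'$ contain $S\sigma$ on both sides. Then $S'$ has a proof of height at most $h$ using only cumulative instances.

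*Proof.* Use induction on $h$. Axioms are preserved. If the last rule has fresh nominals, redefine $\sigma$ to send them to distinct nominals outside $S'$. This does not change $S\sigma$. Take the substituted cumulative instance with conclusion $S'$. The induction hypothesis supplies proofs of its premisses. ∎

In particular, weakening is admissible, so it suffices to eliminate cuts with a shared context.

**Lemma 4.** Proofs of $\Gamma\vdash\Delta,A$ and $A,\Gamma\vdash\Delta$ can be transformed into a proof of $\Gamma\vdash\Delta$.

*Proof.* Use lexicographic induction on the rank of $A$ and the two heights. We may assume that $A\notin\Gamma\cup\Delta$ and that both proofs are cumulative.

We can remove the displayed $A$ from any premiss of either last rule. To do so, weaken the other proof to the context of that premiss by Lemma 3, and apply the induction hypothesis. One height has decreased and the other has not increased.

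Suppose one of the last inferences does not use the displayed $A$. If it is an axiom, so is $\Gamma\vdash\Delta$. Otherwise remove $A$ from its premisses and reapply the rule.

Now suppose both use $A$. An atom on the right is used only by an axiom, which would give $A\in\Gamma$. So $A$ is non-atomic and principal in both rules. Remove it from all their premisses.

* If $A$ is in the table, we obtain $\Gamma\vdash\Delta,B$ for every $B$ in some $\Phi_t(\bar l)$. We also obtain $\Phi_t(\bar k),\Gamma\vdash\Delta$ with $\bar k$ fresh. Substitute $\bar l$ for $\bar k$ by Lemma 3, and cut the finitely many members of $\Phi_t(\bar l)$.
* If $A=@_i(\varphi\to\psi)$, we obtain the three sequents $(\Gamma\vdash\Delta,@_i\varphi)$, $(@_i\varphi,\Gamma\vdash\Delta,@_i\psi)$ and $(@_i\psi,\Gamma\vdash\Delta)$. Cut $@_i\varphi$ and then $@_i\psi$.
* If $A$ is $i\not\approx_cj$, cut $i\approx_cj$.

All these cuts have smaller rank, so the induction hypothesis applies. ∎

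Induction on proofs now eliminates all cuts.

**Lemma 5.** Each premiss of a rule is derivable from its conclusion using cut and weakening. Hence, if the conclusion has a cut-free proof, so does each premiss.

*Proof.* For (R) and the atomic rules, use weakening. For (L), cut with $\Phi_t(\bar k)\vdash A$. For implication, cut with the appropriate one of

$$\vdash @_i\varphi,@_i(\varphi\to\psi);\qquad @_i\psi\vdash @_i(\varphi\to\psi);\qquad @_i(\varphi\to\psi),@_i\varphi\vdash @_i\psi.$$

For inequality, cut with $\vdash i\approx_cj,\,i\not\approx_cj$ or with $i\approx_cj,\,i\not\approx_cj\vdash{}$. All these auxiliary sequents are valid, hence provable by Lemma 2. The second statement follows from Lemmas 3 and 4. ∎

If the definition of $K$ is first-order and the end-sequent is star-free, every rule in a proof has finitely many premisses. The proof is then finite by König's lemma. **This proves part (3).**

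The frame conditions of pure axioms and existential saturation rules arise from the standard translation of a proposition-free expression, by quantifying over its nominals and evaluation point. For $\mathrm{HXPath_D}$ they are first-order. So all these extensions have complete, finitary, cut-free and invertible calculi.

## 5. Decidability and short witnesses

We now work over all models. We assemble a model from pieces of polynomial size.

The difficulty is that a negated comparison constrains arbitrarily distant nodes. A negated equality says that two possibly infinite sets of data values are disjoint, and we propagate this information between pieces. A negated inequality between nonempty sets, or a negated count, forces the sets to be small, and we store those sets explicitly.

### 5.1 Normal form and configuration graphs

Replace $@_i\varphi$ by $\langle i{:}\rangle\varphi$, and $\langle\alpha\rangle\varphi$ by $\mathsf{loop}(\alpha\,\varphi?\,\mathsf u)$. Push converses inward, using $(\varphi?)^-\equiv\varphi?$. This preserves meaning and increases length only linearly. Every path is now a regular expression over the *steps*

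$$a,\qquad a^-,\qquad i{:},\qquad(i{:})^-,\qquad\psi?.$$

Fix a normal expression $\varphi_0$ of length $n$, and consider only symbols occurring in it. Let $F$ be its set of node subexpressions, including those inside tests. Let $I$ be its set of nominals. A *condition* is a member of $F$ of one of the forms

$$\mathsf{loop}(\alpha_1),\qquad\langle\alpha_1=_c\alpha_2\rangle,\qquad\langle\alpha_1\ne_c\alpha_2\rangle,\qquad\mathsf{cnt}^m_c(\alpha_1).$$

For each condition $\chi$ and each of its paths $\alpha_e$, take the position automaton of $\alpha_e$, treating tests as single letters. It has no empty transitions, one initial state $q_{\chi,e}$, and one further state per step occurrence. Let $Q$ be the disjoint union of the state sets, so $|Q|\le2n$. States belonging to a comparison or count with subscript $c$ have *colour* $c$.

A *structure* $H$ consists of:

* disjoint sets $X$ of nodes and $V$ of values, together called its *elements*;
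* relations $R_a\subseteq X^2$ and a map $g:I\to X$;
* maps $\mathrm{val}_c:X\to V$ and a labelling $\lambda:X\to2^F$.

Its *configuration graph* $G(H)$ has vertex set $(X\times Q)\sqcup V$ and two kinds of edges.

1. There is an edge $(x,q)\to(y,q')$ if some transition $(q,s,q')$ matches $(x,y)$. For the five kinds of step $s$, matching means, respectively: $xR_ay$; $yR_ax$; $y=g(i)$; $x=g(i)$; and $x=y$ with $\psi\in\lambda(x)$.
2. There is an edge $(x,q)\to\mathrm{val}_c(x)$ if $q$ is final and has colour $c$.

Let $D(v)$ be the set of values reachable from the vertex $v$. In particular, $D(d)=\{d\}$ for $d\in V$.

A structure with $X\neq\emptyset$ determines a model. Put $x\approx_cy$ when $\mathrm{val}_c(x)=\mathrm{val}_c(y)$, read propositions from $\lambda$, and interpret unused symbols arbitrarily. The definition of the graph gives the following fact.

**(∗)** Suppose $\lambda$ agrees with truth on the tests of $\alpha_e$. Then $(x,y)\in[\![\alpha_e]\!]$ if and only if $(x,q_{\chi,e})$ reaches $(y,f)$ for some final $f$. If the automaton has colour $c$, then

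$$D(x,q_{\chi,e})=\{\mathrm{val}_c(y):(x,y)\in[\![\alpha_e]\!]\}.$$

### 5.2 Annotations

An *annotated structure* additionally has:

* a preorder $\preceq$ on vertices, intended to record reachability;
* a binary relation $\#$ on vertices, intended to record disjointness of their $D$-sets;
* for each vertex $v$, a *bound* $b(v)$, which is a set of at most $n$ values or the symbol $\infty$;
* for each node $x$, a set $W(x)$ of at most $4n^2$ values.

Bounds are ordered by inclusion, with $\infty$ on top. We impose five requirements.

**(A1)** We have $\bot\notin\lambda(x)$. An implication $\psi\to\theta\in F$ is in $\lambda(x)$ exactly when $\psi\notin\lambda(x)$ or $\theta\in\lambda(x)$. A nominal $i\in F$ is in $\lambda(x)$ exactly when $x=g(i)$.

**(A2)** The set $W(x)$ contains every $\mathrm{val}_c(x)$ and includes every $b(x,q)\ne\infty$.

**(A3)** If $v\to w$, then $v\preceq w$ and $b(w)\subseteq b(v)$. For a value $d$, we have $b(d)=\{d\}$.

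**(A4)** If $v\mathrel\#w$, $v\preceq v'$ and $w\preceq w'$, then $v'\mathrel\#w'$. No value $d$ satisfies $d\mathrel\#d$.

**(A5)** For every node $x$ and condition $\chi$, the following holds, where $v_e=(x,q_{\chi,e})$.

| $\chi$ | If $\chi\in\lambda(x)$ | If $\chi\notin\lambda(x)$ |
|---|---|---|
| loop | $v_1\preceq(x,f)$ for some final $f$ | $v_1\preceq(x,f)$ for no final $f$ |
| equality | $v_1\preceq d$ and $v_2\preceq d$ for some $d\in W(x)$ | $v_1\mathrel\#v_2$ |
| inequality | $v_1\preceq d_1$ and $v_2\preceq d_2$ for some distinct $d_1,d_2\in W(x)$ | one of $b(v_1),b(v_2)$ is empty, or they are the same singleton |
| count $m$ | $v_1\preceq d$ for at least $m$ values $d\in W(x)$ | $b(v_1)$ is a set of fewer than $m$ values |

Every model yields an annotated structure, as follows. Let $V$ be the disjoint union of the quotients $N/{\approx_c}$, with the quotient maps as $\mathrm{val}_c$. Let $\lambda$ record truth and let $\preceq$ be reachability. Put $v\mathrel\#w$ when $D(v)\cap D(w)=\emptyset$. Put $b(v)=D(v)$ if $|D(v)|\le n$, and $b(v)=\infty$ otherwise.

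Finally, let $W(x)$ consist of the values required by (A2), together with at most $n$ witnessing values for each condition true at $x$. Its size is at most $n+2n^2+n^2\le4n^2$. Requirements (A1)–(A4) are immediate, and (A5) follows from (∗).

A set of elements is *closed* if it contains $g(I)$ and includes $W(x)$ for each of its nodes $x$. The restriction of an annotated structure to a closed set is again an annotated structure. Its graph is the induced subgraph. Note that $\preceq$ and $\#$ are restricted, not recomputed.

The element *underlying* a vertex $(x,q)$ is $x$, and the element underlying a value is that value. Write $\mathrm{cl}(v_1,\dots,v_k)$ for the least closed set containing the elements underlying $v_1,\dots,v_k$.

### 5.3 Mosaics

A *mosaic* is an annotated structure with at most $|I|+3$ nodes and at most $4n^2(|I|+3)+3$ values. Every restriction to a set $\mathrm{cl}(v_1,v_2,v_3)$ meets these bounds. For counting, we take the elements from fixed sets of these sizes. All notions below transfer to isomorphic copies.

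A mosaic has $O(n^3)$ vertices and is described by $O(n^6)$ bits.

A *demand* is a triple $(\mathfrak m,v,w)$, where $\mathfrak m$ is a mosaic and $v\preceq w$ in $\mathfrak m$. Let $M=2^{O(n^6)}$ be the number of demands.

The *interface* of a demand is the restriction of $\mathfrak m$ to $\mathrm{cl}(v,w)$, with $v$ and $w$ distinguished. Two demands are *similar* if their interfaces are isomorphic. Isomorphisms rename nodes and values, fix automaton states, and preserve all structure, annotations and distinguished vertices.

For a set $\mathcal S$ of mosaics, define increasing sets of demands:

* $E_0$ consists of the demands with $v=w$.
* $E_{h+1}$ consists of $E_h$ and all demands similar to some demand $(\mathfrak m',v',w')$ for which $\mathfrak m'\in\mathcal S$ and there is an edge $v'\to v''$ in $G(\mathfrak m')$ with $(\mathfrak m',v'',w')\in E_h$.

The sequence stabilises by stage $M$. Call $\mathcal S$ *good* if every demand of every member of $\mathcal S$ lies in $E_M$.

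**Theorem 6.** The following are equivalent.

1. $\varphi_0$ is satisfiable.
2. Some good set contains a mosaic with $\varphi_0$ in a node label.
3. $\varphi_0$ has a model in which, whenever $\mathsf{loop}(\alpha)\in F$ holds at a node, this is witnessed by a word of $\alpha$ with at most $M$ steps.

*Proof.* The implication (3)⇒(1) is trivial.

**(1)⇒(2).** Take the annotated structure of a model of $\varphi_0$. Let $\mathcal S$ consist of the mosaics isomorphic to restrictions of it to closed sets. One of them has $\varphi_0$ in a label.

Consider a demand $(\mathfrak m,v,w)$ in such a restriction. The full graph has a path from $v$ to $w$, say of length $h$. We show by induction on $h$ that the demand is in $E_h$.

The case $h=0$ is immediate. Otherwise let $v''$ be the next vertex on the path, and let $\mathfrak m'$ be the restriction to $\mathrm{cl}(v,v'',w)$. The demand $(\mathfrak m',v,w)$ has the same interface as the given one. By induction, $(\mathfrak m',v'',w)\in E_{h-1}$, so the given demand is in $E_h$. Thus $\mathcal S$ is good.

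**(2)⇒(3).** We build a tree of copies of members of the good set $\mathcal S$. Call these copies *bags*. The root is a mosaic with $\varphi_0$ in a label.

For each bag $t$ and each demand $(t,v,w)$ with $v\ne w$, take the least $h$ such that the demand lies in $E_{h+1}$. Choose $(\mathfrak m',v',w')$ as in the definition of $E_{h+1}$. Attach a copy of $\mathfrak m'$ as a child of $t$, identifying the two interfaces by their isomorphism. All other elements of the child are new.

The resulting, possibly infinite, tree has two properties.

**(T1)** The bags containing a given element, or a given vertex, form a connected subtree. Every bag contains $g(I)$.

**(T2)** Adjacent bags intersect in a set closed in both, and induce the same annotated structure on it.

Let $H$ be the union of the underlying structures of the bags. By (T1) and (T2), the maps $g$, $\lambda$, $\mathrm{val}_c$ and $b$ are well defined on the union. We write $\preceq_t$ and $\#_t$ for the relations of the bag $t$.

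The edges of $G(H)$ are exactly the edges of the graphs of the bags. For $a$ and $a^-$, this holds because $R_a$ is defined as a union. For jumps and their converses, it holds because every bag contains $g(I)$. Test edges and value edges involve only one node $x$ and values in $W(x)$.

**Claim 1.** If $v\preceq_tw$, then $G(H)$ has a path from $v$ to $w$ of length at most $M$.

We show by induction that a demand of a bag lying in $E_h$ has a path of length at most $h$. This is trivial if $v=w$. Otherwise the child created for the demand contains an edge $v\to v''$ and a demand from $v''$ to $w$ in $E_{h-1}$. Since $\mathcal S$ is good, the claim follows.

**Claim 2.** If $v,w$ are vertices of $t$ and $v$ reaches $w$ in $G(H)$, then $v\preceq_tw$.

By (A3), a path gives a chain from $v$ to $w$ whose links have the form $z\preceq_sz'$. Assign such a bag $s$ to each link. These bags lie in a finite subtree $T$ containing $t$. We prove the conclusion for all such chains by induction on $|T|$.

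If $T=\{t\}$, use that $\preceq_t$ is a preorder. Otherwise take a leaf $s\ne t$ of $T$, with neighbour $s'$ in $T$. Consider a maximal block of consecutive links assigned to $s$. Each endpoint of the block also belongs to another bag of $T$: either $t$, or the bag of the adjoining link. By (T1), both endpoints belong to $s'$.

By transitivity in $s$ and (T2), the block can be replaced by one link assigned to $s'$. Doing this for all such blocks removes $s$ from $T$.

**Claim 3.** If $v\mathrel{\#_t}w$, then $D(v)\cap D(w)=\emptyset$ in $G(H)$.

Suppose both vertices reach a value $d$. For this $d$, choose a counterexample $(t,v,w)$ with $t$ as close as possible to the subtree of bags containing $d$.

If $d\in t$, then Claim 2 and (A4) give $d\mathrel{\#_t}d$, which is impossible.

Otherwise let $t'$ be the neighbour of $t$ towards that subtree. Removing the edge $tt'$ splits the tree into two sides. On a path from $v$ to $d$, let $v'$ be the first vertex occurring in a bag on the $t'$ side. Then $v'$ also occurs on the $t$ side: either $v'=v$, or the edge entering $v'$ belongs to a bag on that side. By (T1), $v'$ belongs to both $t$ and $t'$. Obtain $w'$ in the same way from a path from $w$ to $d$.

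Claim 2 gives $v\preceq_tv'$ and $w\preceq_tw'$. Hence $v'\mathrel{\#_t}w'$ by (A4), and $v'\mathrel{\#_{t'}}w'$ by (T2). Both vertices reach $d$, contradicting the choice of $t$.

**Claim 4.** If $b(v)\ne\infty$, then $D(v)\subseteq b(v)$.

By (A3), bounds can only shrink along a path, and $b(d)=\{d\}$ for each value $d$.

**Truth of the labels.** We prove by induction on $\chi\in F$ that, in the model determined by $H$, $\chi$ holds at $x$ exactly when $\chi\in\lambda(x)$. Propositions hold by definition, and (A1) handles nominals, $\bot$ and implication.

Let $\chi$ be a condition. Its tests are proper subexpressions, so (∗) applies. Use (A5) in any bag containing $x$.

* If $\chi\in\lambda(x)$, Claim 1 turns the required instances of $\preceq$ into paths. Distinct values of a bag remain distinct in $H$. Hence $\chi$ is true.
* If $\chi\notin\lambda(x)$ is a loop, it is false by Claim 2.
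* If $\chi\notin\lambda(x)$ is an equality, it is false by Claim 3.
* If $\chi\notin\lambda(x)$ is an inequality or a count, it is false by Claim 4.

So $\varphi_0$ holds at a node of the root bag. Claim 1 gives the bound in (3). ∎

### 5.4 Complexity

Start with the set of all mosaics. Compute $E_M$ for the current set, and delete every mosaic having a demand outside $E_M$. Repeat until nothing changes.

The final set is good. Since $E_M$ is monotone in $\mathcal S$, no member of any good set is ever deleted. By Theorem 6, $\varphi_0$ is satisfiable exactly when it occurs in a label of a surviving mosaic.

There are $2^{O(n^6)}$ mosaics, demands and rounds. Similarity can be tested by trying all $2^{O(n^3\log n)}$ bijections. The total time is therefore $2^{O(n^6)}$.

Read assertions as node expressions, as in Section 2. Their truth does not depend on the evaluation point. So $\Gamma\vdash\Delta$ is valid exactly when

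$$\bigwedge\Gamma\wedge\bigwedge_{A\in\Delta}\neg A$$

is unsatisfiable, and this expression has linear length.

For the lower bound, $\mathsf{RX}$ contains PDL, whose validity problem is ExpTime-hard [13]. A PDL formula $\varphi$ is valid exactly when $\vdash @_i\varphi$ is valid. **This proves part (2).**

As a consequence, containment of $\mathsf{RX}$ path queries over all models is in ExpTime, even under a global constraint $\varphi$. It is the validity of $@_i[\mathsf u]\varphi,\ \alpha(i,j)\vdash\beta(i,j)$, with $i,j$ fresh.

## 6. The finitary calculus

**Lemma 7.** There is an absolute integer constant $\kappa$ with the following property. If a sequent $\alpha^*(i,j),\Gamma\vdash\Delta$ of length $\ell$ has a countermodel, then it has one in which

$$(g(i),g(j))\in[\![\alpha]\!]^t\quad\text{for some }0\le t\le2^{\kappa\ell^6}.$$

*Proof.* The assertion $\alpha^*(i,j)$ is equivalent to $\chi=\mathsf{loop}((i{:})\,\alpha^*\,j?\,\mathsf u)$. Apply Theorem 6 to the normal form of

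$$\chi\wedge\bigwedge\Gamma\wedge\bigwedge_{A\in\Delta}\neg A.$$

It has length $O(\ell)$, so $M\le2^{\kappa\ell^6}$ for an absolute $\kappa$.

We obtain a countermodel in which $\chi$ has a witnessing word of length at most $M$. The part of this word matching $\alpha^*$ leads from $g(i)$ to $g(j)$. It is a concatenation of at most $M$ nonempty words of the normal form of $\alpha$. ∎

Fix such a $\kappa$. The only infinitary rule of $\mathbf G_\omega$ is the left rule for star. Define $\mathbf G_{\mathrm{fin}}$ by replacing it with

$$\frac{@_ij,\Gamma\vdash\Delta\qquad\bigl\{\alpha^t(i,j),\Gamma\vdash\Delta\bigr\}_{1\le t\le2^{\kappa\ell^6}}}{\alpha^*(i,j),\Gamma\vdash\Delta},$$

where $\ell$ is the length of the conclusion. Every rule now has finitely many premisses, and correctness of an inference is decidable.

**Soundness.** If the conclusion of the new rule has a countermodel, Lemma 7 supplies a countermodel to one of its premisses. The other rules preserve validity, as shown in Lemma 2.

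**Completeness.** A valid sequent has a $\mathbf G_\omega$ proof by Lemma 2. At every left star inference, discard the premisses beyond the bound. The remaining tree is a $\mathbf G_{\mathrm{fin}}$ proof. It is well-founded and finitely branching, hence finite.

**Admissibility and invertibility.** Thus $\mathbf G_{\mathrm{fin}}$ and $\mathbf G_\omega$ prove the same sequents. Cut and weakening are admissible by Lemmas 3 and 4. Every premiss of a $\mathbf G_{\mathrm{fin}}$ rule is a premiss of the corresponding $\mathbf G_\omega$ rule, so Lemma 5 gives invertibility. **This proves part (1).**

Cuts can be removed effectively, by enumerating finite cut-free proofs of the end-sequent. On star-free sequents the two calculi coincide, and Lemma 4 gives a direct transformation.

## 7. Infinitary rules are necessary for general extensions

The pure axiom $\langle i{:}=_cj{:}\rangle\to @_ij$ defines the class $K_{\mathrm{id}}$ in which $\approx_c$ is the identity.

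Harel [14] proved the following problem $\Sigma^1_1$-complete. Given finitely many tile types and a distinguished type $t_0$, is there a tiling of $\mathbb N^2$ in which $t_0$ occurs infinitely often in the first column?

Use modalities $a,b$ and a proposition $p_t$ for each tile type. Let $\tau$ say that exactly one $p_t$ holds, that all $a$-successors carry horizontally matching types, and that all $b$-successors carry vertically matching types. Consider

$$[(a\cup b)^*]\Bigl(\tau\wedge\langle ab=_cba\rangle\wedge\neg\langle a\ne_ca\rangle\wedge\neg\langle b\ne_cb\rangle\Bigr)\ \wedge\ [b^*]\langle b^*\rangle p_{t_0}.$$

A recurring tiling gives a model of this expression in $K_{\mathrm{id}}$, namely the tiled grid.

Conversely, suppose the expression holds at $x$ in a model in $K_{\mathrm{id}}$. On the nodes reachable from $x$, the three comparisons make $a$ and $b$ total commuting functions. Give position $(r,s)$ the type of $a^r(b^s(x))$. By $\tau$, this is a tiling. By the last conjunct, $t_0$ occurs infinitely often in its first column.

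So satisfiability over $K_{\mathrm{id}}$ is $\Sigma^1_1$-hard, and validity is $\Pi^1_1$-hard. In particular, the valid sequents are not recursively enumerable. **This proves part (4)** and completes the proof of the Main Theorem. ∎

**Scope.** Parts (1) and (2) use the source's semantics, which allows infinite models. They do not decide validity over finite graphs. The optimal algorithm is mosaic elimination, and no such time bound is claimed for backward proof search in $\mathbf G_{\mathrm{fin}}$.
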